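# Non-solvable groups without NC¹-hard word problems and weakly branched groups with PSPACE-complete compressed word problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartholdi, Figelius, Lohrey and Weiß proved that a group has an $\mathsf{NC}^1$-hard word problem if it contains non-trivial $d$-fold nested commutators of length $2^{O(d)}$. They asked whether non-solvability alone suffices. We show unconditionally that it does not, even for $\mathsf{AC}^0[2]$ Turing reductions, and that the bound $2^{O(d)}$ is optimal. We also prove $\mathsf{NC}^1$-hardness for every finitely generated weakly branched self-similar group. If such a group is self-replicating or has a finitely generated branching subgroup, we prove that its compressed word problem is PSPACE-hard, with no assumption on torsion. In particular, this problem is PSPACE-complete for the Basilica group.

## 1 Introduction

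The *word problem* $\mathrm{WP}(G)$ of a finitely generated group $G$ asks whether a given product of generators is trivial. Its parallel complexity is closely tied to solvability. Barrington [2] simulated conjunctions by commutators and proved that the word problem of a finite non-solvable group is $\mathsf{NC}^1$-complete. Robinson [10] obtained $\mathsf{NC}^1$-hardness for non-abelian free groups.

Bartholdi, Figelius, Lohrey and Weiß [3] found a common generalization. They call a group *SENS* if for every $d$ it has a non-trivial $d$-fold nested commutator of words of length $2^{O(d)}$, and they prove that SENS groups have $\mathsf{NC}^1$-hard word problems. They exhibit a non-solvable group that is not SENS, and they ask whether hardness nevertheless holds for all non-solvable groups. Our first result answers this question and shows that their length bound cannot be relaxed.

**Theorem A.** *There is a finitely generated non-solvable group $G$ with decidable word problem such that the majority function is not $\mathsf{AC}^0[2]$-reducible to $\mathrm{WP}(G)$.*

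*Moreover, for every function $\omega(d)\to\infty$ there is a finitely generated group with the same non-reducibility property that has, for all large $d$, a non-trivial $d$-fold nested commutator of words of length at most $2^{d\,\omega(d)}$.*

Majority belongs to $\mathsf{ALOGTIME}$. So these word problems are hard neither for $\mathsf{ALOGTIME}$ nor for $\mathsf{NC}^1$ under projections, $\mathsf{DLOGTIME}$ reductions or $\mathsf{AC}^0$ Turing reductions. The same statement for $\mathsf{TC}^0$ reductions would separate $\mathsf{TC}^0$ from $\mathsf{NC}^1$. Our groups are variants of Petschick's groups of small period growth [8], and the lower bound uses the method of Razborov and Smolensky [9, 11].

The main applications in [3] are Thompson's groups and weakly branched self-similar groups. For the latter, hardness of the word problem is proved when some branching subgroup is finitely generated. If this subgroup also has torsion, then [3] gives PSPACE-hardness of the *compressed word problem* $\mathrm{CompressedWP}(G)$, whose input is a straight-line program. We extend both results. The terms are defined in Section 3.

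**Theorem B.** *Let $G$ be a finitely generated self-similar group.*

1. *If $G$ is weakly branched, then $\mathrm{WP}(G)$ is $\mathsf{NC}^1$-hard.*
2. *Suppose that $G$ has a finitely generated branching subgroup, or that $G$ is self-replicating and either weakly branched or weakly branch. Then $\mathrm{WP}(G)$ is $\mathsf{ALOGTIME}$-hard and $\mathrm{CompressedWP}(G)$ is PSPACE-hard. If $G$ is also contracting, the latter problem is PSPACE-complete.*

**Corollary C.** *Let $f$ be a post-critically finite quadratic polynomial not conjugate to $z^2$ or $z^2-2$. The iterated monodromy group of $f$ has a PSPACE-complete compressed word problem. This includes the Basilica group, where $f=z^2-1$.*

The PSPACE lower bounds of [3] use subgroups $H\wr\mathbb Z/p$ or $H\wr\mathbb Z$ with $H$ non-abelian. The Basilica group has neither: it is torsion-free and residually finite, while $H\wr\mathbb Z$ is not residually finite [6]. We replace wreath products by a weaker structure, called a *tower*, and reduce directly from quantified Boolean formulas. Kotowsky and Wächter [7] gave such a direct reduction for finitary automaton groups, where the group is part of the input. Towers also generalize the criterion $G\wr A\le G$, $A\ne1$, of [3].

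**Theorem D.** *Let $G$ be finitely generated and non-abelian. Suppose that there are an injective endomorphism $\sigma$ and an element $t\in G$ with $[\sigma(G),\sigma(G)^t]=1$. Then $\mathrm{WP}(G)$ is $\mathsf{ALOGTIME}$-hard and $\mathrm{CompressedWP}(G)$ is PSPACE-hard.*

## 2 General notations

Groups act on the right. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$. The derived series of $G$ is $G=G^{(0)},G'=G^{(1)},G^{(2)},\dots$ Logarithms have base 2.

A $0$-fold nested commutator is a single word, called its *leaf*. A $(d+1)$-fold nested commutator is a commutator of two $d$-fold ones. The leaves of a $d$-fold nested commutator are indexed from left to right by $\{0,1\}^d$. Conjugating a nested commutator amounts to conjugating all its leaves.

Finite generating sets $\Sigma$ are closed under inverses and contain a padding letter $1$. All letters are encoded by bit strings of the same length. None of our hardness or non-hardness statements depends on the choice of $\Sigma$.

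## 3 Groups

### 3.1 Groups acting on rooted trees

Let $X$ be a finite alphabet, and view $X^*$ as a rooted tree. The *section* $g@v$ of $g\in\mathrm{Aut}(X^*)$ is defined by $(vw)^g=v^g\,w^{g@v}$. We write $v*a$ for the automorphism that acts as $a$ below $v$ and trivially elsewhere, and we say that it is *supported below* $v$. For $G\le\mathrm{Aut}(X^*)$ put
$$G@v=\{g@v\mid g\in G,\ v^g=v\},\qquad R_v=\{a\mid v*a\in G\}.$$
A *branching subgroup* of $G$ is a subgroup $K\neq1$ with $x*K\le K$ for all $x\in X$. The group $G$ is

- *self-similar* if it contains all sections of its elements;
- *self-replicating* if it is self-similar and $G@x=G$ for all $x\in X$;
- *weakly branched* (as in [3]) if it is self-similar and has a branching subgroup;
- *weakly branch* (as in [4]) if it is transitive on every level and $R_v\ne1$ for all $v$;
- *contracting* if it is self-similar and one finite set contains, for each $g\in G$, all sufficiently deep sections of $g$.

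We use three classical computations. If $u^k\ne u$, the first factor of $[k,u*a]=(u*a^{-1})^k\,(u*a)$ is supported below $u^k$. Hence
$$[k,u*a]\text{ fixes }u\text{ and has section }a\text{ at }u,\tag{1}$$
$$[[k,u*a],u*b]=u*[a,b].\tag{2}$$
If $g$ fixes $v$, then
$$[v*a,g]=v*[a,g@v].\tag{3}$$
By (1), every branching subgroup is non-abelian.

### 3.2 Self-replicating groups

**Lemma 1.** *Every self-replicating weakly branch group $G$ is weakly branched.*

*Proof.* By (1), each $R_v$ is non-abelian. Let $N\ne1$ be normal in $G$. By transitivity, if $N$ acts non-trivially on a level, then every vertex $v$ of that level is moved by an element of $N$. In that case (2) gives
$$v*R_v'\le N.\tag{4}$$
It follows that $N'\neq1$, and that any two non-trivial normal subgroups intersect non-trivially.

Since $G@v=G$, the groups $N@v$ and $R_v$ are normal in $G$. By transitivity they depend only on $n=|v|$, so we write $N@n$ and $R_n$. For normal subgroups we have $(N@m)@n=N@(m+n)$ and $[M,N]@n\ge[M@n,N@n]$.

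*Claim.* There is $c\ge1$ such that $N$ acts non-trivially on $X^c$ and $N@c\ge R_1$.

Choose $k\in N$ that fixes a vertex $w$ and moves a child $wx$. Given $a\in R_1$, choose $g\in G$ fixing $w$ with $g@w=x*a$. By (1), $[k,g]\in N$ fixes $wx$ and has section $a$ there. This proves the claim.

Apply the claim to $N=R_1$. From $R_1@c\ge R_1$ we see that $P=\bigcap_{0\le i<c}R_1@i$ is non-trivial and lies in $R_1@i$ for all $i\ge0$. Now apply the claim to $P'$. We obtain $e$ such that $P'$ acts non-trivially on $X^e$ and $P'@e\ge P$. By induction $P^{(j)}@(je)\ge P$. Thus $P^{(j)}$ acts non-trivially on level $(j+1)e$.

Next, $R_{m+n}\ge[R_m@n,R_n]$. Indeed, let $|v|=m$ and $|w|=n$, let $a\in R_m$ fix $w$, and let $b\in R_n$. Choose $g\in G$ fixing $v$ with $g@v=w*b$. By (3), $[v*a,g]=vw*[a@w,b]$. Induction on $j$ now gives
$$P^{(j)}\le R_n@i\qquad(1\le n\le2^j,\ i\ge0).$$

Choose $j$ with $n:=2^j\ge(j+2)e$, and put $L=P^{(j+1)}$. Then $L$ acts non-trivially on $X^n$ and $L\le R_n'$. So (4) yields $v*L\le L$ for all $v\in X^n$. Also $L\le R_r$ for $r\le n$. Therefore $v*L\le G$ for all $v\in X^*$, and these subgroups generate a branching subgroup. ∎

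## 4 Complexity theory

A *projection* is a reduction of polynomial output length in which each output bit depends on at most one input bit. Our hardness results are under projections for $\mathsf{NC}^1$, under $\mathsf{DLOGTIME}$-uniform projections for $\mathsf{ALOGTIME}$, and under logspace reductions for PSPACE.

A *straight-line program* (SLP) is an acyclic system of equations that defines each variable as a word in variables and generators. We allow inverses of variables, since they can be removed by doubling the SLP. The problem $\mathrm{CompressedWP}(G)$ asks whether a specified variable evaluates to $1$.

A group is *SENS* if there is a constant $\mu$ such that, for every $d$, some $d$-fold nested commutator with leaves of length $2^{\mu d}$ is non-trivial. Shorter leaves can be padded. The group is *uniformly SENS* if, in addition, the $i$-th letter of the leaf with index $v\in\{0,1\}^d$ is computable in linear time from $v$ and the binary representation of $i$.

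**Theorem 2** ([3]). *Let $G$ be finitely generated.*

1. *If $G$ is SENS, then $\mathrm{WP}(G)$ is $\mathsf{NC}^1$-hard. If $G$ is uniformly SENS, then $\mathrm{WP}(G)$ is $\mathsf{ALOGTIME}$-hard.*
2. *If $G$ is contracting, then every non-trivial element of length at most $n$ moves a vertex on level $O(\log n)$, and $\mathrm{CompressedWP}(G)$ belongs to PSPACE.*

A function is *$\mathsf{AC}^0[2]$-reducible* to $L\subseteq\{0,1\}^*$ if it has (non-uniform) circuits of constant depth and polynomial size built from negations and unbounded fan-in and-, or-, parity- and $L$-gates. The size counts gates and wires.

Let $\delta_L(n)$ be the least $\delta\ge1$ such that, for every $n'\le n$, the set $L\cap\{0,1\}^{n'}$ is the common zero set of polynomials over $\mathbb F_2$ of degree at most $\delta$. The number of polynomials is unrestricted. The next lemma is the Razborov–Smolensky argument [9, 11] in the form we need.

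**Lemma 3.** *If $\liminf_n\log\delta_L(n)/\log n=0$, then majority is not $\mathsf{AC}^0[2]$-reducible to $L$.*

*Proof.* Suppose that majority on $N$ bits has such circuits of depth $c$ and size at most $N^c$. Let $n$ run through a sequence with $\delta_L(n)=n^{o(1)}$, and let $N$ be the largest odd integer with $N^c\le n$.

Each gate, or its negation, tests whether certain polynomials $f_j$ of degree at most $\delta_L(n)$ all vanish at its inputs. Replace this test by
$$\prod_{i=1}^k\Bigl(1+\sum_j\lambda_{ij}f_j\Bigr),\qquad k=\lceil\log(4N^c)\rceil,$$
with independent uniform $\lambda_{ij}\in\mathbb F_2$. On any input, the replacement errs with probability at most $2^{-k}$. By a union bound and averaging, some polynomial of degree $D\le(k\,\delta_L(n))^c=N^{o(1)}$ agrees with majority on a set $U$ of size at least $\frac34 2^N$.

Every function on a Hamming ball of radius $(N-1)/2$ is given by a polynomial of degree less than $N/2$. Hence every function on $\{0,1\}^N$ has the form $p+q\cdot\mathrm{majority}$ with $\deg p,\deg q<N/2$. So every function on $U$ is given by a polynomial of degree at most $N/2+D$. Comparing dimensions,
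$$|U|\le\sum_{j\le N/2+D}\binom Nj=\bigl(\tfrac12+o(1)\bigr)2^N,$$
a contradiction. ∎

## 5 Towers

The next definition abstracts the sequences of tree automorphisms used in [3] to verify the SENS condition. It needs only two commuting conjugates at each stage.

**Definition 4.** Let $h_0,h_1,\ldots\in G$. Put $H_n=\langle h_m\mid m\ge n\rangle$, and let $C_n$ be the centralizer of $H_n$ in $G$. The sequence is a *tower* if, for all $n$,

- (T1) $H_{n+1}^{h_n}\le C_{n+1}$, and
- (T2) $[h_n,h_{n+1}]\ne1$.

It is *morphic* if there are a finite alphabet $\Lambda$, a letter $\kappa\in\Lambda$, and morphisms $\theta\colon\Lambda^*\to\Lambda^*$ and $\pi\colon\Lambda^*\to\Sigma^*$ such that $\pi(\theta^n(\kappa))$ represents $h_n$ for all $n$.

Note that $C_0\le C_1\le\cdots$. Up to these centralizers, commutators compute conjunctions.

**Lemma 5.** *Let $m<q$ and $\alpha,\beta\in\{0,1\}$. If $e\in h_m^\alpha C_m$ and $f\in h_q^\beta C_m$, then $[e,f]\in h_q^{\alpha\beta}C_{m+1}$.*

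*Proof.* Since $H_m$ and $C_m$ commute, $[e,f]\in[h_m^\alpha,h_q^\beta]\,C_m$. This settles the case $\alpha\beta=0$. Otherwise, $[h_m,h_q]=(h_q^{-1})^{h_m}h_q\in h_qC_{m+1}$ by (T1). ∎

**Proposition 6.** *A finitely generated group with a morphic tower is uniformly SENS.*

*Proof.* Put $g_{0,q}=h_q$, and $g_{m+1,q}=[g_{m,m},g_{m,q}]$ for $m<q$. By Lemma 5, $g_{m,q}\in h_qC_m$. By (T2) we have $h_d\notin C_d$, so $g_{d,d}\neq1$. This element is a $d$-fold nested commutator. Its leaf with index $v$ is $h_q$, where $q$ is the number of trailing ones of $v$.

After adding a padding letter to $\Lambda$, we may assume that $\theta$ and $\pi$ map every letter to a word of length $2^\lambda$. The word for $h_q$ then has length $2^{\lambda(q+1)}$. A finite automaton finds its $i$-th letter by reading $i$ in $q+1$ blocks of $\lambda$ bits. For $d\ge1$ we pad all leaves to length $2^{2\lambda d}$, and for $d=0$ we use a non-trivial generator. ∎

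We have two sources of towers.

**Proposition 7.** *A group satisfying the hypotheses of Theorem D has a morphic tower.*

*Proof.* The sequence $h_n=\sigma^n(t)$ is morphic. Since $H_{n+1}\le\sigma^{n+1}(G)$, applying $\sigma^n$ to $[\sigma(G),\sigma(G)^t]=1$ gives (T1).

For (T2), it suffices by injectivity to show $[t,\sigma(t)]\ne1$. Otherwise $\sigma(t)=\sigma(t)^t$ centralizes $\sigma(G)$, so $t$ is central in $G$. Then $\sigma(G)=\sigma(G)^t$ is abelian, a contradiction. ∎

**Proposition 8.** *Let $H\le\mathrm{Aut}(X^*)$ be finitely generated, with $H\le H@x$ for all $x\in X$. If $H$ has a branching subgroup $K$, not necessarily finitely generated, then $H$ has a morphic tower.*

*Proof.* Choose $a,b\in K$ with $k=[a,b]\ne1$, and a vertex $u$ moved by $k$. Let $u_n$ be the $n$-fold repetition of $u$, and put $h_n=u_n*k$. The group $H_{n+1}$ is supported below $u_{n+1}$, and $h_n$ moves $u_{n+1}$. This gives (T1), and (1) gives (T2).

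Let $\Sigma$ generate $H$, and let $A,B\in\Sigma^*$ represent $u*a$ and $u*b$. Put $\Lambda=\Sigma\cup\{\kappa,\kappa^{-1}\}$. We define $\theta$ and $\pi$ compatibly with inversion:

- For $s\in\Sigma$, let $\theta(s)\in\Sigma^*$ fix $u$ and have section $s$ there. Such a word exists because $H\le H@u$.
- Let $\theta(\kappa)=[[\kappa,A],B]$.
- Let $\pi$ be the identity on $\Sigma$, and let $\pi(\kappa)$ represent $k$.

For $w\in\Sigma^*$, the word $\theta^n(w)$ fixes $u_n$ and has section $w$ there. If $\pi(\theta^n(\kappa))$ represents $h_n$, then by (3) and (2) the word $\pi(\theta^{n+1}(\kappa))$ represents
$$[[u_n*k,\theta^n(A)],\theta^n(B)]=u_n*[[k,u*a],u*b]=u_{n+1}*[a,b]=h_{n+1}.\qquad∎$$

## 6 Weakly branched groups have NC¹-hard word problems

Without self-replication, we have no bound on the word length of $v*k$. For the word problem, however, it is enough to imitate $v*k$ on four vertices. Shortening conjugators in this way is familiar from diameter bounds for permutation groups, see for example [1].

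**Theorem 9.** *Every finitely generated group $G\le\mathrm{Aut}(X^*)$ with a branching subgroup $K$ is SENS.*

*Proof.* Since $K$ is non-abelian, there are $k\in K$ and $c\geq 1$ such that $k^2$ acts non-trivially on $X^c$.

*Claim.* If $a\in G$ acts non-trivially on $X^\ell$, then $[a,a^w]$ acts non-trivially on $X^{\ell+c}$ for some word $w$ of length less than $|X|^{4(\ell+c)}$.

Let $a$ move $v\in X^\ell$, and put $g=v*k$. We compute in $\mathrm{Sym}(X^{\ell+c})$. If $a$ commuted with $a^g$, it would commute with $[a,g]=(g^{-1})^ag$, so that
$$(g^{-1})^a\,g=(g^{-1})^{a^2}g^a.$$
Both $g$ and $g^{a^2}$ act trivially below $v^a$, while $g^a$ is supported there. Hence $(g^a)^2=1$, contrary to the choice of $k$ and $c$.

So $ag^{-1}ag$ and $g^{-1}aga$ differ at some vertex of $X^{\ell+c}$. Evaluating both products at that vertex uses only four values $q_1^g,\dots,q_4^g$ of $g$. The $G$-orbit of $(q_1,\dots,q_4)$ has at most $|X|^{4(\ell+c)}$ elements. A shortest word $w$ with $q_i^w=q_i^g$ for all $i$ therefore satisfies the claim.

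Start with a generator $a_0$ that acts non-trivially on some level $\ell$, and use the claim to define $a_{j+1}=[a_j,a_j^{w_j}]$. Then $a_d\ne1$ is a $d$-fold nested commutator. Its leaves are conjugates of $a_0$ by products of at most $d$ of the words $w_0,\dots,w_{d-1}$, so they have length $2^{O(d)}$. ∎

Together with Theorem 2, this proves Theorem B(1).

## 7 Non-solvable groups whose word problem is not NC¹-hard

### 7.1 The groups

We follow Petschick [8] in using elementary abelian rooted groups of varying rank, together with one directed generator whose rooted sections lie far from its spine.

Call a sequence of integers $r_0,r_1,\ldots\ge5$ *admissible* if $r_{i+1}\le2^{r_i-2}$ for all $i$. Let $A_i=\mathbb F_2^{r_i}$, with standard basis $E_i=\{e_{i,1},\dots,e_{i,r_i}\}$. At least $2^{r_i-2}$ vectors of $A_i$ have first coordinate $1$ and Hamming weight greater than $r_i/2$. Let $y_{i,1},\dots,y_{i,r_{i+1}}$ be the lexicographically first $r_{i+1}$ of them.

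Let $T_i$ be the tree of finite words $x_ix_{i+1}\cdots$ with $x_j\in A_j$. The group $A_i$ acts on $T_i$ by translating the first letter. Define $b_i\in\mathrm{Aut}(T_i)$ to fix the first letter and to have sections
$$b_i@0=b_{i+1},\qquad b_i@y_{i,j}=e_{i+1,j},\qquad b_i@z=1\ \text{ for all other }z\in A_i.$$
The set $S_i=E_i\cup\{b_i\}$ consists of involutions. Put
$$G_i=\langle S_i\rangle,\qquad G=G_0,\qquad L_i=\prod_{j<i}(2r_j+1).$$

For each $s\in S_{i+1}$ there is a unique $z_s\in A_i$ with $b_i@z_s=s$. The conjugate $b_i^{z_s}$ has length at most $2r_i+1$ and section $s$ at $0$. Let $o_i$ be the all-zero vertex on level $i$ of $T_0$. By induction, every word of length $\ell$ over $S_i$ has a *lift*: a word over $S_0$ of length at most $\ell L_i$ that fixes $o_i$ and has the given section there.

**Lemma 10.** *For every $d$, the group $G$ has a non-trivial $d$-fold nested commutator with leaves of length at most $L_d+3$. In particular, $G$ is not solvable.*

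*Proof.* Put $c_i=[b_i,e_{i,1}]=b_i\,b_i^{e_{i,1}}$. The sections of $b_i$ at $e_{i,1}$ and at $y_{i,1}+e_{i,1}$ are trivial. Hence $c_i@0=b_{i+1}$ and $c_i@y_{i,1}=e_{i+1,1}$. Thus $c_i\ne1$ and
$$[c_i,c_i^{\,y_{i,1}}]@0=c_{i+1}.$$
Let $\hat y_i$ be a lift of $y_{i,1}$ of length at most $r_iL_i$. Put $w_0=c_0$ and $w_{i+1}=[w_i,w_i^{\hat y_i}]$. By induction, $w_i$ fixes $o_i$ and has section $c_i$ there. So $w_d$ is a non-trivial $d$-fold nested commutator. Its leaves have length at most $4+2\sum_{i<d}r_iL_i=L_d+3$. ∎

### 7.2 Equations of low degree

Let $\rho$ be the number of bits that encode a letter of $S_0\cup\{1\}$.

**Lemma 11.** *Let $1\le n\le r_m/2$. The encodings of the words of length $n$ that are trivial in $G$ form the common zero set of polynomials over $\mathbb F_2$ of degree at most $\rho L_m(1+\log n)$.*

*Proof.* That each block of $\rho$ bits encodes a letter is expressed by equations of degree at most $\rho$. So consider a word $w=s_1\cdots s_n$.

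For a vertex $v$ on level $i$, we write $w@v$ as a word $s_1^v\cdots s_n^v$ over $S_i\cup\{1\}$, as follows. At the root we take $w$ itself. Let $p_t^v\in A_i$ be the sum of the letters from $E_i$ among $s_1^v,\dots,s_t^v$. For $y\in A_i$ put
$$s_t^{vy}=\begin{cases}b_i@(y+p_t^v)&\text{if }s_t^v=b_i,\\ 1&\text{otherwise.}\end{cases}$$

We claim that for $s\in S_i$, the indicator of $s_t^v=s$ is a polynomial of degree at most $\rho L_i$ in the input bits. This is clear for $i=0$. If it holds for $i$, then the coordinates of $p_t^v$ obey the same bound, being sums of such indicators. For $s\in S_{i+1}$, we have $s_t^{vy}=s$ exactly when $s_t^v=b_i$ and $p_t^v=y+z_s$. The indicator of this event is a product of $r_i+1$ polynomials of degree at most $\rho L_i$, which proves the claim.

The word $w$ is trivial if and only if

- (a) $p_n^v=0$ for all $v$ on levels $0,\dots,m$, and
- (b) $w@vy=1$ for all $v$ on level $m$ and all $y\in A_m$.

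Condition (a) already has the required form. For (b), fix $v$ on level $m$. Let $O\subseteq A_m$ be the set of those $z$ for which the number of $t$ with $s_t^v=b_m$ and $p_t^v=z$ is odd. We show that (b) holds at $v$ if and only if $O=\emptyset$.

Any two vectors $p_t^v$ have Hamming distance at most $n\le r_m/2$. So for fixed $y$, the vectors $y+p_t^v$ cannot include both $0$ and some $y_{m,j}$. Therefore the word for $w@vy$ does not contain both $b_{m+1}$ and a letter of $E_{m+1}$, and its letters commute. If $O=\emptyset$, every letter of $S_{m+1}$ occurs in it an even number of times, so $w@vy=1$. If $z\in O$, then $w@vz=b_{m+1}\ne1$.

Finally, $O=\emptyset$ if and only if $|O\cap Q|$ is even for every subcube $Q\subseteq A_m$ obtained by fixing at most $\log n$ coordinates. Indeed, let $O\neq\emptyset$. Repeatedly choose a coordinate on which the remaining points of $O$ differ, and fix it to a value taken by at most half of them. Since $|O|\le n$, a single point remains after at most $\log n$ steps.

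The parity of $|O\cap Q|$ is the sum over $t$ of the indicators of "$s_t^v=b_m$ and $p_t^v\in Q$". This sum has degree at most $\rho L_m(1+\log n)$. ∎

*Proof of Theorem A.* By Lemmas 3 and 11, majority is not $\mathsf{AC}^0[2]$-reducible to $\mathrm{WP}(G)$ whenever
$$\liminf_{m\to\infty}\frac{\log L_m}{\log r_m}=0.\tag{5}$$

For the first statement take $r_0=5$ and $r_{i+1}=2^{r_i-2}$. Then (5) holds, and $G$ is non-solvable by Lemma 10. To decide whether a word of length $n$ is trivial, find $m$ with $r_m\ge2n$, and check condition (a) and the emptiness of the sets $O$ from the last proof.

For the second statement put $m_0=0$ and $r_0=5$. For $k=1,2,\dots$ choose a large integer $m_k\geq 2m_{k-1}+2$, and set
$$r_{m_k}=2^{km_k},\qquad r_i=\lceil\log r_{i+1}\rceil+2\quad(m_{k-1}<i<m_k).$$
Read downwards from $r_{m_k-1}=km_k+2$, these numbers decrease to $5$ within $O(\log(km_k))$ steps and then stay there. So for $m_k$ large enough we have:

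- $r_i=5$ for $m_{k-1}<i\le m_k/2$;
- $L_{m_k}\le L_{m_{k-1}+1}\cdot11^{m_k}\cdot(2km_k+5)^{O(\log(km_k))}\le2^{4m_k}$;
- $\omega(d)\ge k+9$ for all $d\ge m_k$.

The sequence is admissible. It satisfies (5), because $\log L_{m_k}/\log r_{m_k}\le4/k$.

Let $k\ge1$ and $m_k<d\le m_{k+1}$. If $d\le m_{k+1}/2$, then
$$L_d=L_{m_k}\,(2^{km_k+1}+1)\,11^{d-m_k-1}\le2^{(k+4)d}.$$
Otherwise $L_d\le L_{m_{k+1}}\le2^{8d}$. In both cases $L_d+3\le2^{d\,\omega(d)}$, and Lemma 10 completes the proof. ∎

### 7.3 The role of self-similarity

Identifying $A_i$ with $\{0,1\}^{r_i}$, we may let $G$ act on the binary tree. The next proposition shows that, without self-similarity, being weakly branch does not imply hardness.

**Proposition 12.** *The groups constructed for Theorem A are weakly branch groups on the binary tree, generated by six involutions.*

*Proof.* We have $|S_0|=6$. Since $G@o_i=G_i\ge A_i$, the action is transitive on every level. It remains to find, for each $n\geq 1$, a non-trivial element supported below $o_n$.

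Let $Z=\{0,y_{i,1},\dots,y_{i,r_{i+1}}\}$. Comparing first coordinates gives $Z\cap(Z+y_{i,j})=\{0,y_{i,j}\}$. Hence
$$[[b_i,b_i^{\,y_{i,1}}],b_i^{\,y_{i,2}}]=0*[c_{i+1},e_{i+1,2}].$$
This element fixes the vertex $00$ of $T_i$. Its section there is $b_{i+2}$, because all $y_{i+1,j}$ have weight at least 3.

For $i<n$, let $M_i$ consist of the elements of $G$ that fix $o_{n+1}$ and whose section at $o_i$ is supported below $0$. It is normal in the stabilizer of $o_{n+1}$. Lifting the element above shows that $M_i@o_{n+1}$ contains the normal closure $B$ of $b_{n+1}$ in $G_{n+1}$.

The quotient $G_{n+1}/B$ is abelian, so $B$ is non-solvable by Lemma 10 applied to $G_{n+1}$. Thus $[\cdots[M_0,M_1],\dots,M_{n-1}]\ne1$. This subgroup lies in $\bigcap_{i<n}M_i$, which is supported below $o_n$. ∎

## 8 PSPACE-complete compressed word problems

A tower provides $2^n$ commuting copies of $H_n$, one for each assignment to $n$ Boolean variables. We evaluate a formula in all copies at once, and then eliminate the quantifiers by moving copies onto each other.

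Fix a tower. For $\beta=\beta_0\cdots\beta_{j-1}\in\{0,1\}^j$ put
$$t_\beta=h_{j-1}^{\beta_{j-1}}\cdots h_0^{\beta_0}.$$
Thus $t_{\beta0}=t_\beta$ and $t_{\beta1}=h_jt_\beta$.

**Lemma 13.** *The subgroups $H_j^{t_\beta}$ with $\beta\in\{0,1\}^j$ commute pairwise.*

*Proof.* Let $\beta$ and $\gamma$ begin with $\delta0$ and $\delta1$, where $|\delta|=i$. Then $H_j^{t_\beta}\le H_{i+1}^{t_\delta}$ and $H_j^{t_\gamma}\le H_{i+1}^{h_it_\delta}$. These groups commute by (T1). ∎

For $a\in H_j$ put $\Delta_j(a)=\prod_{\beta\in\{0,1\}^j}a^{t_\beta}$. This element is obtained from $a$ by the $j$ operations
$$g\mapsto g\,g^{h_i}\qquad(i=j-1,\dots,0).\tag{6}$$
By Lemma 13,
$$\Delta_j(a)\in(aC_j)^{t_\beta}\qquad\text{for every }\beta\in\{0,1\}^j.\tag{7}$$

Fix $n$, and let $j\le n\le m\le q$. We call $e\in G$ an *$(m,q)$-code* for a function $F\colon\{0,1\}^j\to\{0,1\}$ if
$$e\in\bigl(h_q^{F(\beta)}C_m\bigr)^{t_\beta}\qquad\text{for all }\beta\in\{0,1\}^j.$$
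An $(m,q)$-code is also an $(m',q)$-code whenever $m\le m'\le q$.

**Lemma 14.** *Codes can be formed by the following rules.*

1. *Variables. The element $\prod_{\beta\in\{0,1\}^n,\ \beta_i=1}h_q^{t_\beta}$ is an $(n,q)$-code for $\beta\mapsto\beta_i$. It is obtained from $h_q$ by (6) with $j=n$, using $g\mapsto g^{h_i}$ at index $i$ instead.*
2. *Negation. If $e$ is an $(m,q)$-code for $F$ on $\{0,1\}^j$, then $\Delta_j(h_q)\,e^{-1}$ is an $(m,q)$-code for $\neg F$.*
3. *Conjunction. Let $m<q$, and let $F$ and $F'$ have the same domain. If $e$ is an $(m,m)$-code for $F$ and $f$ is an $(m,q)$-code for $F'$, then $[e,f]$ is an $(m+1,q)$-code for $F\wedge F'$.*
4. *Restriction. Let $e$ be an $(m,q)$-code for $F$ on $\{0,1\}^{j+1}$, and put $s=\Delta_j(h_j)$. Then $e$ and $ses^{-1}$ are $(m,q)$-codes for $\beta\mapsto F(\beta0)$ and $\beta\mapsto F(\beta1)$, respectively.*

*Proof.* Rule 1 follows from Lemma 13, rule 2 from (7) and $C_j\le C_m$, and rule 3 from Lemma 5. The first half of rule 4 holds because $t_{\beta0}=t_\beta$.

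For the second half, fix $\beta\in\{0,1\}^j$. By (7), $t_\beta s=c\,h_jt_\beta=c\,t_{\beta1}$ for some $c\in C_j\le C_m$. Hence
$$t_\beta\,(ses^{-1})\,t_\beta^{-1}=c\,(t_{\beta1}\,e\,t_{\beta1}^{-1})\,c^{-1}\in c\,h_q^{F(\beta1)}C_m\,c^{-1}=h_q^{F(\beta1)}C_m.\qquad∎$$

**Theorem 15.** *If a finitely generated group $G$ has a morphic tower, then $\mathrm{CompressedWP}(G)$ is PSPACE-hard.*

*Proof.* It is PSPACE-complete to decide whether a sentence $\Phi=Q_0z_0\cdots Q_{n-1}z_{n-1}\,\varphi$ is false, where $\varphi$ is a Boolean formula over $\neg$ and $\wedge$ [12].

List the subformulas of $\varphi$ as functions on $\{0,1\}^n$. Continue the list by eliminating the quantifiers, innermost first. A universal quantifier turns $F$ into $F(\beta0)\wedge F(\beta1)$, and $\exists=\neg\forall\neg$. We obtain a list $F_1,\dots,F_N$ of linear length in which each function is a variable or arises from earlier ones by negation, conjunction or restriction. The last function has no arguments, and its value $\alpha\in\{0,1\}$ is the truth value of $\Phi$. Put $M=n+N$.

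The SLP has a variable for $\pi(\theta^q(x))$ for each $x\in\Lambda$ and $q\le M+1$, defined by a rule of constant size. This provides $h_0,\dots,h_{M+1}$.

For $1\le\ell\le N$ and $n+\ell\le q\le M$, we add a variable $E_{\ell,q}$ whose value is an $(n+\ell,q)$-code for $F_\ell$. By Lemma 14 and (6), each needs $O(n+1)$ further rules of constant size. For instance, if $F_\ell=F_i\wedge F_k$ with $i,k<\ell$, the rule is
$$E_{\ell,q}=[E_{i,\,n+\ell-1},\,E_{k,q}].$$
All rules can be written down with a constant number of counters, hence in logarithmic space.

The output of the SLP is $[E_{N,M},h_{M+1}]$. The value of $E_{N,M}$ lies in $h_M^\alpha C_M$, so the output equals $[h_M^\alpha,h_{M+1}]$. By (T2), it is trivial if and only if $\Phi$ is false. ∎

*Proofs of Theorems B(2) and D.* By Proposition 6 and Theorems 2 and 15, it suffices to find a morphic tower in $G$. For Theorem D this is Proposition 7. If $G$ has a finitely generated branching subgroup $K$, apply Proposition 8 with $H=K$. If $G$ is self-replicating, apply it with $H=G$, using Lemma 1 first in the weakly branch case. ∎

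*Proof of Corollary C.* By [5], these groups are finitely generated, self-replicating, contracting and weakly branched. So Theorem B(2) applies. ∎

When the critical point of $f$ is periodic, the group in Corollary C is torsion-free [5]. These are the cases that the wreath product criteria of [3] do not reach.

## 9 Conclusion and open problems

Nested commutators of length $2^{O(d)}$ force an $\mathsf{NC}^1$-hard word problem, and by Theorem A no bound $2^{d\,\omega(d)}$ with $\omega(d)\to\infty$ does. For weakly branched groups, $\mathsf{NC}^1$-hardness needs nothing beyond finite generation, and torsion plays no role in PSPACE-hardness.

One case of Theorem B remains open. If a finitely generated weakly branched group is not self-replicating and has no finitely generated branching subgroup, we obtain in general only non-uniform $\mathsf{NC}^1$-hardness. We do not know whether its word problem must be $\mathsf{ALOGTIME}$-hard, or its compressed word problem PSPACE-hard. We also do not know whether the group in Theorem A can be chosen finitely presented.
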